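# Lifetime and second-order improvement of the variational approach to solitary waves in the nonlinear Schrödinger equation with complex potentials

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how long the four collective coordinate (4 CC) approximation of Mertens et al. describes a slow solitary wave of the cubic nonlinear Schrödinger equation (NLSE) in a weak complex potential $\varepsilon\sum_kU_ke^{ikx}$. We prove that the distance of the wave function from the variational ansatz is at most of order $\varepsilon e^{\sigma\varepsilon t}$, where $\sigma=\max_k|\mathrm{Im}\sqrt{U_kU_{-k}}|$, and that this rate is attained. For $\mathcal{PT}$-symmetric lattices below the Bragg threshold, the 4 CC equations hold with error $O(\varepsilon+\varepsilon^{3/2}t)$ up to times of order $\varepsilon^{-3/2}$. Both the error and the time are optimal. Above threshold the lifetime drops to order $\varepsilon^{-1}\ln(1/\varepsilon)$. We also obtain two correction terms in closed form, and prove that they reduce the error at $t\sim1/\varepsilon$ from order $\varepsilon^{1/2}$ to order $\varepsilon$.

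## I. Introduction

Complex potentials describe media with gain and loss. They have been studied intensively since $\mathcal{PT}$ symmetry [1] was carried over from quantum mechanics to optical lattices [2,3]. Kominis [4] treated a soliton in such a potential as a particle of variable mass. Mertens, Cooper, Arévalo, Khare, Saxena and Bishop [5] then used a dissipation functional to derive equations for four collective coordinates, which agreed better with simulations. Related reductions have since been given with six coordinates [6], for Dirac solitons [7] and for localized Wadati potentials [8]. In these works the accuracy is assessed numerically.

Error estimates are known for conservative perturbations, including slowly varying potentials [9] and rough nonlinear terms [10]. For a slow soliton and a real delta potential of strength $\varepsilon$, Holmer and Zworski [11] obtained an error $\varepsilon^{1-3\delta}$ up to time $\delta\varepsilon^{-1/2}\ln(1/\varepsilon)$. For real decaying potentials, Bambusi and Maspero [12] controlled the effective energy, though not the position, up to any power of $1/\varepsilon$. We know of no corresponding estimate for complex lattices. There neither mass nor energy is conserved, and the gain acts on the radiation everywhere, so a direct estimate allows growth like $e^{C\varepsilon t}$.

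Here we show that the true growth rate is $\sigma\varepsilon$, where

$$\sigma=\max_k\left|\mathrm{Im}\sqrt{U_kU_{-k}}\right|.\tag{1}$$

This is the familiar amplification rate of linear waves at a Bragg resonance, and stationary solitons are known to be linearly unstable above the corresponding threshold [2,13]. What is new is that the rate governs the nonlinear solution containing a moving soliton. When $\sigma>0$ it does so until the radiation is of order one. This allows us to find the lifetime of the 4 CC equations and to improve them.

We use the scattering-data perturbation theory of Karpman and Maslov and of Kaup and Newell [14], together with Kaup's linearized modes [15]. Lyapunov functionals built from the transmission coefficient come from work on the unperturbed NLSE [16]. We give such a functional a spectral weight adapted to the lattice, and add a normal form correction in the spirit of [17].

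Section II sets up these tools. In Section III we bound the radiation for potentials without any symmetry (Result 1). In Section IV we derive the corrected equations and their error for $\mathcal{PT}$-symmetric lattices (Result 2). Section V treats the potentials of [5] and shows that the 4 CC error bound is attained (Result 3). Section VI contains our conclusions.

## II. Scattering formulation of the NLSE with a complex potential

We study

$$i\psi_t+\psi_{xx}+2|\psi|^2\psi=\varepsilon U\psi,\qquad U=V+iW=\sum_{k\in K}U_ke^{ikx}.\tag{2}$$

Here $K=-K$ is a finite set of nonzero real numbers with largest element $k_m$. The wave numbers need not be commensurate. We abbreviate Eq. (2) as $\psi_t=Z(\psi)=X(\psi)-i\varepsilon U\psi$.

The trial function of [5] is

$$S_\theta=\beta\,\mathrm{sech}[\beta(x-q)]\,e^{i[p(x-q)-\phi]},\qquad\theta=(q,p,\beta,\phi).$$

With $\langle u,v\rangle=\int u^*v\,dx$, the variational equations of [5] read $\mathrm{Im}\langle\partial_\theta S,\dot S-Z(S)\rangle=0$. Explicitly,

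$$\begin{aligned}
\dot q&=2p+\varepsilon Y_{\rm eff}/\beta,&\dot p&=-\varepsilon\,\partial_qU_{\rm eff},\\
\dot\beta&=2\varepsilon\beta W_{\rm eff},&\dot\phi&=p^2-p\dot q-\beta^2+\varepsilon\,\partial_\beta(\beta U_{\rm eff}),
\end{aligned}\tag{3}$$

where

$$(U_{\rm eff},W_{\rm eff},Y_{\rm eff})=\int\left(\tfrac12V,\ \tfrac12W,\ yW\right)\mathrm{sech}^2y\,dy$$

and $V,W$ are evaluated at $q+y/\beta$. We write Eq. (3) as $\dot\theta=f_0+\varepsilon f_1$, with $f_0=(2p,0,0,-p^2-\beta^2)$.

We use the following conventions. The symbol $\|\cdot\|$ is the $L^2$ norm, $D$ is the real Fréchet derivative, and $f\cdot\partial$ is the derivative in $\theta$ along $f$. We fix a compact set

$$\Omega\subset\{(p,\beta):\ \beta>0,\ 4k_m|p|<\beta^2\}\tag{4}$$

and take $(p_0,\beta_0)\in\Omega$ at least a fixed distance from its boundary. All estimates are uniform in $q$, $\phi$, $(p,\beta)\in\Omega$ and small $\varepsilon$.

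The *admissible* initial data are

$$\psi(0)=S_{\theta_0}+w,\qquad w\in H^2,\quad\|w\|\le\varepsilon,\quad\mathrm{Im}\langle\partial_\theta S_{\theta_0},w\rangle=0.$$

The last condition only fixes the choice of $\theta_0$. The solution is global and lies in $C(H^2)\cap C^1(L^2)$ [18]. No constant below depends on its $H^2$ norm.

We call $U$ *exceptional* if $\sigma=0$ and $U_k=0\ne U_{-k}$ for some $k$. In that case $\sigma$ is to be replaced in all upper bounds by an arbitrary fixed positive number.

### A. General properties of the linearized equation

The linearization of the free NLSE is $Aw=DX(S)w=i(w_{xx}+4|S|^2w+2S^2w^*)$. Put

$$Q=|S|,\qquad s=\beta\tanh\beta(x-q),\qquad\nabla=\partial_x-ip,\qquad\Lambda=\beta^2-\nabla^2.$$

Kaup's modes [15] can be collected into the real-linear operators

$$\begin{aligned}
Eg&=(\nabla^2-2s\nabla+s^2)\Lambda^{-1}g-S^2(\Lambda^{-1}g)^*,\\
Fw&=\Lambda^{-1}\left[\nabla^2w+2\nabla(sw)+s^2w+S^2w^*\right].
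\end{aligned}$$

They are bounded on $L^1$, $L^2$ and $L^\infty$, smooth in $\theta$, and adjoint to each other with respect to $\mathrm{Im}\langle\cdot,\cdot\rangle$. They satisfy

$$FE=1,\qquad AE-(f_0\cdot\partial)E=E\,i\partial_x^2,\qquad FA+(f_0\cdot\partial)F=i\partial_x^2F.\tag{5}$$

To check this, use the symmetries to set $\beta=1$ and $q=p=\phi=0$, and let $\mathsf L=\partial_x^2-2s\partial_x+s^2$. From $s'=Q^2=1-s^2$ and $Q'=-sQ$ we get the operator identities

$$\mathsf L^T\mathsf L=\Lambda^2+Q^4,\qquad\mathsf L^TQ^2=Q^2\mathsf L,$$

$$[\partial_x^2,\mathsf L]+4Q^2\mathsf L=2Q^4,\qquad2Q^2\mathsf L=Q^2\partial_x^2+\partial_x^2Q^2-2Q^2+4Q^4.$$

The first line gives $FE=1$. The second line gives the middle identity in Eq. (5), whose adjoint is the last one.

For $p=\phi=0$ and real $u_1,u_2$ we have

$$\Lambda F(u_1+iu_2)=T_+u_1+iT_-u_2,\qquad E\Lambda(u_1+iu_2)=T_-^Tu_1+iT_+^Tu_2,\tag{6}$$

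where $T_-=Q\partial_x^2Q^{-1}$ and $T_+=T_-+2Q^2$. The kernel of $F$ is therefore four dimensional, and by inspection it is spanned by the vectors $\partial_\theta S$. Hence $1-EF$ projects onto these vectors along their symplectic complement, which is the range of $E$.

We say that a family $g_\theta$ has *type $k$* if $g_\theta(x)=e^{ikq-i\phi}g^0_{p,\beta}(x-q)$ with $g^0$ smooth in $(p,\beta)$. For such a family,

$$ig_{xx}-(f_0\cdot\partial)g=-i(\Lambda+2kp)g.\tag{7}$$

By Eq. (4), the operator $\Lambda+2kp$ is invertible for $|k|\le2k_m$. Its inverse maps $L^2$ to $H^2$ and preserves Schwartz functions. The operators $E$ and $F$ map type $k$ into a sum of types $\pm k$.

### B. Exact collective coordinates

Consider the Zakharov–Shabat system

$$v_1'=-i\zeta v_1+\psi v_2,\qquad v_2'=-\psi^*v_1+i\zeta v_2.$$

Its Jost solutions are $v^-\sim(1,0)e^{-i\zeta x}$ at $-\infty$ and $v^+\sim(0,1)e^{i\zeta x}$ at $+\infty$. Let $a(\zeta)=\det(v^-,v^+)$.

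For $\mathrm{Im}\,\zeta>0$, the $n$th term of the Volterra series for $e^{i\zeta x}v_1^-$ is bounded by $(\|\psi\|^2/2\,\mathrm{Im}\,\zeta)^n/n!$, and similarly for $v^+$. Thus $v^\pm$ and $a$ are real-analytic in $\psi\in L^2$.

At a soliton, $a$ has one simple zero. This zero $\zeta_1$ persists in an $L^2$ tube around the solitons, and there $v^-=\gamma v^+$. We define $\Theta(\psi)=(q,p,\beta,\phi)$ by

$$\zeta_1=\tfrac12(-p+i\beta),\qquad\gamma=-e^{\beta q+i(pq+\phi)}.$$

Then $\Theta(S_\theta)=\theta$. By translation and phase symmetry, the radius of the tube and the derivatives of $\Theta$ are uniformly controlled.

Under the free NLSE, $a$ is constant and $\dot\gamma=4i\zeta_1^2\gamma$ [19]. This says that $D\Theta\,X=f_0(\Theta)$, first for Schwartz functions and then on $H^2$ by density. So $\theta=\Theta(\psi)$ obeys the exact equation

$$\dot\theta=f_0(\theta)+\varepsilon G(\psi),\qquad G(\psi)=D\Theta(\psi)[-iU\psi].\tag{8}$$

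We also need

$$D\Theta(S)E=0,\qquad1-EF=\partial_\theta S\;D\Theta(S).\tag{9}$$

To see this, let $g$ be a Schwartz function. Along a free soliton, $w(t)=Ee^{it\partial_x^2}g$ solves the linearized equation by Eq. (5). Hence $D\Theta(S)w(t)$ solves the linearization of $\dot\theta=f_0$, and is affine in $t$. It is also the pairing of $e^{it\partial_x^2}g$ with translated and phase-rotated copies of fixed $L^2$ functions, so it tends to zero. It therefore vanishes, which proves Eq. (9).

In particular $G(S_\theta)=f_1(\theta)$: the 4 CC equations are Eq. (8) with $\psi$ replaced by $S_\theta$.

### C. A weight adapted to the lattice

Let $m(\xi)$ be a positive function and $\mathsf m=m(-i\partial_x)$. With the unitary Fourier transform,

$$2\mathrm{Re}\langle\mathsf mu,-iUu\rangle=2\sum_{k>0}\mathrm{Im}\int c_k(\xi)\,\hat u^*(\xi+k)\,\hat u(\xi)\,d\xi,$$

where $c_k(\xi)=m(\xi+k)U_k-m(\xi)U_{-k}^*$. Under the free linear flow the integrand oscillates with frequency $k(2\xi+k)$, which vanishes only at the Bragg point $\xi=-k/2$. Now

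$$\inf_{\lambda>0}|\lambda U_k-\lambda^{-1}U_{-k}^*|^2=2|U_kU_{-k}|-2\mathrm{Re}(U_kU_{-k})=4\left(\mathrm{Im}\sqrt{U_kU_{-k}}\right)^2.$$

The infimum is attained unless exactly one of $U_{\pm k}$ vanishes. With our convention for exceptional potentials, we can therefore prescribe positive values $m(\pm k/2)$ such that

$$|c_k(-k/2)|\le2\sigma\sqrt{m(k/2)\,m(-k/2)}.$$

We realize these values with a finite sum

$$m(\xi)=d_0+\sum_j\frac{d_j\,\kappa}{(\xi-\xi_j)^2+\kappa^2},\qquad\inf m>0,\qquad\kappa>\max_\Omega\beta,\tag{10}$$

with real coefficients. This is possible because the Poisson kernel has a nonvanishing Fourier transform, so its translates span a dense subspace of $C_0(\mathbb R)$. Approximation from a dense subspace can preserve finitely many point values.

Choose smooth cutoffs $0\le\eta_k\le1$ with $\eta_k(-k/2)=1$, such that all the sets $\mathrm{supp}\,\eta_k$ and $k+\mathrm{supp}\,\eta_k$ are disjoint. Define

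$$c_k^0(\xi)=c_k(-k/2)\,\eta_k(\xi)\sqrt{\frac{m(\xi)m(\xi+k)}{m(-k/2)m(k/2)}},$$

$$\mathcal B(u)=2\sum_{k>0}\mathrm{Re}\int\frac{c_k-c_k^0}{k(2\xi+k)}\,\hat u^*(\xi+k)\,\hat u(\xi)\,d\xi.$$

The quotient is smooth and belongs to $H^1$, so it is the Fourier transform of an integrable kernel. The derivative of $\mathcal B$ along the free flow cancels the contribution of $c_k-c_k^0$. Applying the Cauchy–Schwarz inequality to the $c_k^0$ terms, we obtain

$$\begin{gathered}
2\mathrm{Re}\langle\mathsf mu,-iUu\rangle+D\mathcal B(u)[iu_{xx}]\le2\sigma\langle u,\mathsf mu\rangle,\\
|D\mathcal B(u)v|\le C\min\left(\|u\|\|v\|,\ \|u\|_\infty\|v\|_1\right).
\end{gathered}\tag{11}$$

For the linear operator $H=-\partial_x^2+\varepsilon U$, Gronwall's inequality applied to $\langle u,\mathsf mu\rangle+\varepsilon\mathcal B(u)$ now gives

$$\|e^{-itH}\|\le Ce^{(\sigma\varepsilon+C\varepsilon^2)t}.\tag{12}$$

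### D. The weighted mass of the radiation

With $\lambda_j=(-\xi_j+i\kappa)/2$, define on the tube

$$N(\psi)=d_0\left(\|\psi\|^2-4\,\mathrm{Im}\,\zeta_1\right)-\sum_jd_j\ln\left|a(\lambda_j)\frac{\lambda_j-\zeta_1^*}{\lambda_j-\zeta_1}\right|.$$

This functional is smooth and is conserved by the free NLSE. Hence $DN\,Z=\varepsilon\Gamma$, where $\Gamma(\psi)=DN(\psi)[-iU\psi]$.

For a Schwartz function with one simple eigenvalue and no real zero of $a$, the trace formulas [19] give

$$N=-\frac1{2\pi}\int m(\xi)\ln\left(1-|b(-\xi/2)|^2\right)d\xi.$$

Here $b$ is the second scattering coefficient, with $|a|^2+|b|^2=1$ on the real axis. At a soliton $b=0$, and its variation in a Schwartz direction $w$ is

$$\delta b=-a^{-1}\int\left[w^*(v_1^-)^2+w(v_2^-)^2\right]dx.$$

For $S=\mathrm{sech}\,x$ we have $v^-=e^{-i\zeta x}(2i\zeta+s,\ Q)/(2i\zeta-1)$, which gives $|\delta b(-\xi/2)|^2=2\pi|\widehat{Fw}(\xi)|^2$. By symmetry and density, for every $\theta$,

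$$N(S)=0,\qquad DN(S)=0,\qquad D^2N(S)[u,v]=2\mathrm{Re}\langle\mathsf mFu,Fv\rangle.\tag{13}$$

The soliton changes the calculation of Section II C only through terms controlled by the *amplitude* of the radiation. First,

$$\langle\mathsf mFu,Fv\rangle=\langle\mathsf mu,v\rangle+O(\|u\|_\infty\|v\|_\infty).\tag{14}$$

To prove this, let $1_\pm$ be the indicators of $\pm(x-q)>0$ and let $F_\pm=\Lambda^{-1}(\nabla\pm\beta)^2$. Since $s\to\pm\beta$ exponentially, $F-F_+1_+-F_-1_-$ maps $L^\infty$ to $L^1$. The multipliers $F_\pm$ have modulus one, so they cancel in terms involving the same half-line. Terms involving opposite half-lines, on either side of Eq. (14), contain convolution kernels that decay exponentially. These terms are $O(\|u\|_\infty\|v\|_\infty)$.

Second,

$$|D^3N(S)[u,u,-iUS]|\le C\|u\|_\infty^2.\tag{15}$$

We check the three ingredients of $N$.

- The mass is quadratic and does not contribute.
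- The number $\zeta_1$ is an isolated simple eigenvalue, and $u$ perturbs the Zakharov–Shabat operator by an operator of norm $\|u\|_\infty$. All derivatives of $\zeta_1$ are therefore bounded multilinear forms on $L^\infty$ [20].
- We have $D\ln a\,[w]=a^{-1}\int(wv_2^-v_2^++w^*v_1^-v_1^+)\,dx$. Up to constant factors, the coefficients of $w$ and $w^*$ are entries of the Green matrix at coinciding points. At $\psi=S$ and $\zeta=\lambda_j$, this matrix is bounded by $Ce^{-\kappa|x-y|/2}$. By the resolvent identity, its second derivative in the direction $u$ is $O(\|u\|_\infty^2)$ uniformly in $x$. Finally, $w=-iUS$ is integrable.

Combining Eqs. (13)–(15), we find

$$\tfrac12D^2\Gamma(S)[u,u]=2\mathrm{Re}\langle\mathsf mu,-iUu\rangle+O(\|u\|_\infty^2).\tag{16}$$

## III. Collective coordinate approach including the radiation

### A. The dressed solitary wave

The lattice deforms the soliton, and we separate this deformation from the radiation. Let $R$ be a finite sum of Schwartz families of types $|k|\le2k_m$. Denote by $(FR)_k$ the part of $FR$ of type $k$, and put

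$$\chi[R]=-E\sum_ki(\Lambda+2kp)^{-1}(FR)_k.\tag{17}$$

By Eqs. (5) and (7), $A\chi-(f_0\cdot\partial)\chi+R=(1-EF)R$, which is tangent to the soliton family. We take

$$\chi_1=\chi[-iUS],\qquad\chi_2=\chi\left[\tfrac12D^2X(S)[\chi_1,\chi_1]-iU\chi_1-(f_1\cdot\partial)\chi_1\right].$$

Expanding in $\varepsilon$ shows that $Z$ is tangent to the family $S+\varepsilon\chi_1+\varepsilon^2\chi_2$ up to $O(\varepsilon^3)$ in $L^2$.

By Eq. (9), $\Theta$ equals $\theta+O(\varepsilon^2)$ on this family, with the same estimate for derivatives in $\theta$. We may therefore use $\Theta$ as its parameter. Calling the result $\Psi_\theta$, we have

$$\Theta(\Psi_\theta)=\theta,\qquad\Psi=S+\varepsilon\chi_1+O(\varepsilon^2),\qquad Z(\Psi)=(f\cdot\partial)\Psi+e,\quad\|e\|\le C\varepsilon^3.\tag{18}$$

The middle estimate holds in $H^2$, together with its $\theta$ derivatives. Applying $D\Theta(\Psi)$ shows that we can take

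$$f=f_0+\varepsilon G(\Psi)=f_0+\varepsilon f_1+\varepsilon^2f_2+O(\varepsilon^3),\qquad f_2=DG(S)\chi_1.$$

### B. Growth of the radiation

For an admissible solution set

$$\theta=\Theta(\psi),\qquad r=\psi-\Psi_\theta,\qquad z=F_\theta r,\qquad\rho(t)=C_0\,\varepsilon e^{\sigma\varepsilon t}.$$

Initially $\|r\|\le C\varepsilon$ and $\theta=\theta_0+O(\varepsilon^2)$. We work on an interval $[0,T]$ on which $\|r\|\le\rho$, $(p,\beta)\in\Omega$ and $\rho$ is small. The constants $C$ in this subsection do not depend on $C_0\ge1$.

Expanding $\Theta(\Psi+r)=\Theta(\Psi)$ gives $D\Theta(S)r=O(\rho^2)$. By Eq. (9),

$$r=Ez+O(\rho^2)\quad\text{in }L^2\cap L^\infty.\tag{19}$$

Equations (8) and (18) then give

$$\dot\theta=f(\theta)+\mu,\qquad\mu=\varepsilon\,DG(S)Ez+O(\varepsilon\rho^2)=O(\varepsilon\rho).\tag{20}$$

The part of $Z(\Psi+r)$ that is nonlinear in $r$ is $\mathcal N=2i(2\Psi|r|^2+\Psi^*r^2+|r|^2r)$. It satisfies $\|\mathcal N\|\le C\|r\|_\infty^2$. Using Eq. (5), we obtain in $L^2$

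$$r_t=Ar+O(\varepsilon\rho+\|r\|_\infty^2),\qquad z_t=iz_{xx}+O(\varepsilon\rho+\|r\|_\infty^2).\tag{21}$$

**Dispersion.** The Strichartz estimate [18] bounds the $L^4_tL^\infty_x$ norm of a solution of $z_t=iz_{xx}+g$ by $C(\|z(t_0)\|+\int\|g\|\,dt)$. Consider an interval $I\subset[0,T]$ starting at $t_0$, of length $|I|\le1/\rho(t_0)\le1/\varepsilon$. On it $\rho$ changes by at most a factor $e^\sigma$. Equations (19) and (21) show that $n=\|r\|_{L^4(I;L^\infty)}$ satisfies

$$n\le C\rho+C\rho^{-1/2}n^2.$$

Since $\rho$ is small and $n$ grows continuously from zero with $|I|$, we get $n\le C\rho$. Thus

$$\int_I\|r\|_\infty^2\,dt\le C|I|^{1/2}\rho(t_0)^2.\tag{22}$$

We cover $[0,T]$ by consecutive intervals of length $1/\rho(t_0)$ and at most one shorter interval. Summation gives

$$\int_0^T\frac{\|r\|_\infty^2}{\rho^2}\,dt\le C\varepsilon^{-1/2}+C\int_0^T\rho^{1/2}dt.\tag{23}$$

**The Lyapunov functional.** Define

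$$\mathcal E=N(\psi)-N(\Psi)-DN(\Psi)r+\varepsilon\mathcal B(r).$$

By Eqs. (13) and (14),

$$\mathcal E=\langle z,\mathsf mz\rangle+O(\rho^3)=\langle r,\mathsf mr\rangle+O(\|r\|_\infty^2+\rho^3).\tag{24}$$

Using $DN\,Z=\varepsilon\Gamma$ and its derivative in the direction $r$, we find the exact identity

$$\begin{aligned}
\dot{\mathcal E}={}&\varepsilon\left[\Gamma(\psi)-\Gamma(\Psi)-D\Gamma(\Psi)r\right]+\varepsilon D\mathcal B(r)r_t\\
&-DN(\Psi)\mathcal N+D^2N(\Psi)\left[e-(\mu\cdot\partial)\Psi,\ r\right].
\end{aligned}$$

We evaluate the four terms up to errors $O(\varepsilon\|r\|_\infty^2+\varepsilon\rho^3)$.

- The first equals $2\varepsilon\,\mathrm{Re}\langle\mathsf mr,-iUr\rangle$, by Eq. (16).
- The second equals $\varepsilon D\mathcal B(r)[ir_{xx}]$, by Eqs. (11) and (21) and because $\|Ar-ir_{xx}\|_1\le C\|r\|_\infty$.
- The third is an error term, because $DN(\Psi)=O(\varepsilon)$.
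- The fourth is $O(\varepsilon^3\rho+\varepsilon|\mu|\rho)$, because $F\partial_\theta S=0$. It is also an error term.

Equations (11) and (24) now give

$$\dot{\mathcal E}\le2\sigma\varepsilon\,\mathcal E+C\varepsilon\left(\|r\|_\infty^2+\rho^3\right).$$

We integrate the resulting inequality for $\mathcal E/\rho^2$. With Eqs. (19), (23) and (24) and $\inf m>0$, this yields

$$\frac{\|r(T)\|^2}{\rho(T)^2}\le C\left[C_0^{-2}+\rho(T)+\varepsilon^{1/2}+\varepsilon\int_0^T\rho^{1/2}dt\right].\tag{25}$$

Define

$$T_\varepsilon=c\,\varepsilon^{-3/2}\quad(\sigma=0),\qquad T_\varepsilon=\frac1{\sigma\varepsilon}\ln\frac c\varepsilon\quad(\sigma>0).\tag{26}$$

For $T\le T_\varepsilon$, the last term in Eq. (25) is at most $cC_0^{1/2}$ in the first case and $2(cC_0)^{1/2}/\sigma$ in the second. We choose $C_0$ large, then $c$ small, then $\varepsilon$ small, so that the right side is below $1/4$. By continuity, $\|r\|\le\rho$ holds until $T_\varepsilon$ or until $(p,\beta)$ leaves $\Omega$.

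### C. Equations for the collective coordinates

The term in $\mu$ that is linear in $z$ oscillates and can be removed. We seek a bounded real-linear map $\ell_\theta:L^2\to\mathbb R^4$ such that

$$(f_0\cdot\partial\ell)(z)+\ell(iz_{xx})=DG(S)Ez+Df_0\,\ell(z).$$

Write a component of $\ell$ as $\mathrm{Re}\langle g,z\rangle$. If $g$ has type $k$, Eq. (7) turns the left side into $\mathrm{Re}\langle i(\Lambda+2kp)g,z\rangle$.

The map $G$ is real-linear in $U$ and phase invariant, and translating $\psi$ is equivalent to translating $U$. Hence $DG(S)E$ is represented by sums of $L^2$ families of types $k\in K$. The term $Df_0\,\ell$ occurs only in the $q,\phi$ components and involves only the $p,\beta$ components. We can therefore solve for the latter and then for the former, each time by inverting $\Lambda+2kp$.

Equations (20) and (21) show that $\tilde\theta=\theta-\varepsilon\ell_\theta(z)=\theta+O(\varepsilon\rho)$ satisfies

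$$\dot{\tilde\theta}=(f_0+\varepsilon f_1+\varepsilon^2f_2)(\tilde\theta)+\nu,\qquad|\nu|\le C\varepsilon\left(\rho^2+\|r\|_\infty^2\right).\tag{27}$$

Applying Eq. (22) on unit intervals gives

$$\int_0^t|\nu|\,dt'\le C\varepsilon\left[\rho(t)^2+\int_0^t\rho^2dt'\right].\tag{28}$$

For $t\le T_\varepsilon$, both this integral and $\varepsilon^2t$ can be made as small as we wish by decreasing $c$ and $\varepsilon$. This prevents an exit from $\Omega$ in two situations.

**(i) $\Omega$ does not meet $p=0$.** The components $f_1^p$ and $f_1^\beta$ have bounded primitives in $q$, because $0\notin K$. Subtract $\varepsilon/2\tilde p$ times these primitives from $\tilde p$ and $\tilde\beta$. The resulting quantities have time derivatives $O(\varepsilon^2+|\nu|)$.

**(ii) $W=C_1V'$ for a constant $C_1$.** The quantities $\tilde p^2+\varepsilon U_{\rm eff}$ and $\ln\tilde\beta+2C_1\tilde p$ both have time derivatives $O(\varepsilon^2+|\nu|)$. The second is the conserved quantity found in [5]. Together they keep $(p,\beta)$ close to $(p_0,\beta_0)$.

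### D. The growth rate is attained

Suppose the number in Eq. (1) is positive. Choose $k$ and $\omega$ with $\omega^2=U_kU_{-k}$ and $\mathrm{Im}\,\omega=\sigma$. For $\varphi_0=U_ke^{ikx/2}+\omega e^{-ikx/2}$, the function $(U-\omega)\varphi_0$ has no harmonics $\pm k/2$. There is consequently a trigonometric polynomial $\varphi_1$ with

$$(H-k^2/4-\varepsilon\omega)(\varphi_0+\varepsilon\varphi_1)=O(\varepsilon^2).$$

Let $u_n(0)$ be $e^{-x^2/n^2}(\varphi_0+\varepsilon\varphi_1)$, normalized to have norm $\varepsilon/2$, and let $u_n(t)=e^{-itH}u_n(0)$. For large $n$ and $t\le T_\varepsilon$, Duhamel's formula and Eq. (12) give

$$\|u_n(t)\|\ge\tfrac12\varepsilon\,(1-C\varepsilon^2t)\,e^{\sigma\varepsilon t}.$$

Now fix $\varepsilon$ and let $n\to\infty$. Since $\|\hat u_n(t)\|_1\le e^{C\varepsilon t}\|\hat u_n(0)\|_1=O(n^{-1/2})$, we have $\|u_n\|_\infty\to0$ uniformly on $[0,T_\varepsilon]$.

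Let $\psi^0$ be the solution starting from $S_{\theta_0}$. Then $\psi^0+u_n$ solves Eq. (2) up to a residual that tends to zero in $L^1_tL^2_x$. The data $S_{\theta_0}+EFu_n(0)$ are admissible for large $n$, and differ from $S_{\theta_0}+u_n(0)$ by $o(1)$ in $L^2$. By the $L^2$ stability of the cubic NLSE on bounded time intervals [18], their solutions satisfy $\|\psi_n-\psi^0-u_n\|\to0$.

Every soliton has $\|S_\theta\|_1=\pi$, and $u_n(t)\to0$ weakly. Thus, uniformly over all $\theta$,

$$\langle u_n,\psi_n-S_\theta\rangle=\|u_n\|^2+o(1).$$

The Cauchy–Schwarz inequality completes the proof of the following statement.

**Result 1.** *There are $c,C>0$ such that, for small $\varepsilon$, every admissible solution satisfies*

$$\|\psi(t)-S_{\theta(t)}\|\le C\varepsilon e^{\sigma\varepsilon t},\qquad0\le t\le T_\varepsilon,$$

*as long as $(p,\beta)\in\Omega$. In cases (i) and (ii) this proviso holds automatically. If the number in Eq. (1) is positive, then for each $t\le T_\varepsilon$ some admissible solution satisfies*

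$$\inf_\theta\|\psi(t)-S_\theta\|\ge\tfrac14\varepsilon e^{\sigma\varepsilon t}.$$

In particular, for $\sigma>0$ there are solutions that at time $T_\varepsilon$ are at distance at least $c/4$ from every trial function.

## IV. $\mathcal{PT}$-symmetric potentials

### A. Second-order equations

A soliton accelerated by the lattice has $p=O(\varepsilon^{1/2})$, so we need $f_2$ only at $p=0$. This calculation does not use any symmetry of $U$. Setting $\phi=0$, Eqs. (6) and (17) give $\chi_1=u_1+iu_2$ with

$$u_1=-T_-^T\Lambda^{-3}T_-(QV),\qquad u_2=-T_+^T\Lambda^{-3}T_+(QW).$$

The mass $M=\|\psi\|^2$ and the momentum $P=\mathrm{Im}\langle\psi,\psi_x\rangle$ obey

$$\dot M=2\varepsilon\int W|\psi|^2dx,\qquad\dot P=\varepsilon\int\left[2W\,\mathrm{Im}(\psi^*\psi_x)-V'|\psi|^2\right]dx.$$

Because $\chi_1$ is symplectically orthogonal to $\partial_\theta S$, we have $M(\Psi)=2\beta+O(\varepsilon^2)$ and $P(\Psi)=2\beta p+O(\varepsilon^2)$. The remainders do not depend on $\phi$, so at $p=0$ their derivatives along $f$ are $O(\varepsilon^3)$. Applying $DM$ and $DP$ to Eq. (18), we obtain at order $\varepsilon^2$

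$$f_2^\beta=2\langle QW,u_1\rangle,\qquad\beta f_2^p=-\langle QV',u_1\rangle-\langle QW'+2Q'W,u_2\rangle.$$

Using $Q''=\beta^2Q-2Q^3$, one checks that

$$T_-(Qg)=Qg'',\qquad T_+(QW)=\Lambda(QW)+2(QW')',\qquad T_+(QW'+2Q'W)=-\Lambda(QW').$$

The term $\langle QW',\Lambda^{-2}(QW')'\rangle$ vanishes by antisymmetry. We are left with $f_2^p=-\partial_qU_2$ and $f_2^\beta=W_2$, where

$$\begin{aligned}
U_2&=\frac1{2\beta}\left[\langle QW,\Lambda^{-1}QW\rangle-\langle QV'',\Lambda^{-3}QV''\rangle\right],\\
W_2&=-2\langle QW'',\Lambda^{-3}QV''\rangle,\qquad\Lambda=\beta^2-\partial_x^2.
\end{aligned}\tag{29}$$

The *corrected equations* keep the $q$ and $\phi$ equations of Eq. (3), and replace the other two by

$$\dot p=-\partial_q\left(\varepsilon U_{\rm eff}+\varepsilon^2U_2\right),\qquad\dot\beta=2\varepsilon\beta W_{\rm eff}+\varepsilon^2W_2.\tag{30}$$

### B. Error estimates

Now let $V$ be even and $W$ odd, with a common period $L$. Let $\mathcal R\psi(x)=\psi^*(-x)$ and $\mathcal R\theta=(-q,p,\beta,-\phi)$.

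The map $v(x)\mapsto(v_2(-x),v_1(-x))$ exchanges the Jost solutions of $\psi$ and $\mathcal R\psi$. It preserves $\zeta_1$ and inverts $\gamma$, so $\Theta\mathcal R=\mathcal R\Theta$ and $G\mathcal R=-\mathcal RG$. Equation (17) gives $\chi_1(\mathcal R\theta)=\mathcal R\chi_1(\theta)$. Hence $f_0$, $f_1$ and $f_2$ are reversible, that is, $f_j\mathcal R=-\mathcal Rf_j$. So are the corrected equations.

Introduce the slow variables

$$h=\varepsilon^{1/2},\qquad\tau=ht,\qquad p=h\Pi,\qquad\beta=\beta_0+hB,\qquad\phi=\Phi-\beta_0^2t.$$

In terms of $\mathbf y=(q,\Pi,B,\Phi)$, all these systems are smooth in $h$. At $h=0$ they reduce to

$$q_\tau=2\Pi,\qquad\Pi_\tau=-\partial_qU_{\rm eff}(q,\beta_0),\tag{31}$$

together with $B_\tau=2\beta_0W_{\rm eff}$ and $\Phi_\tau=-2\beta_0B$. In these variables, the field $f_0+\varepsilon f_1+\varepsilon^2f_2$ differs from the 4 CC field by $h^2$ times a smooth reversible field. It differs from the corrected field by $h^3$ times such a field.

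Fix $(q_0,\Pi_0,\beta_0)$ and let $\Omega$ be a small closed neighbourhood of $(0,\beta_0)$. We assume that the orbit of Eq. (31) is *regular*: it is periodic modulo $L$ and passes through a point of $\frac L2\mathbb Z$ with $\Pi\ne0$. Whether trapped or traveling, such an orbit crosses $q\in\frac L2\mathbb Z$ transversally at two times $\tau_1<\tau_2$.

These crossings persist under small changes of the initial point and of the field. An orbit of a reversible field is symmetric about each crossing [21]. Therefore $(q\bmod L,\Pi,B)$ is periodic with period $2(\tau_2-\tau_1)$. The period, and the increment of $\Phi$ in one period, depend smoothly on the initial point and on parameters.

Reducing $\tau$ modulo the period, we conclude that the derivatives of the flow $\mathcal F^\tau$ with respect to the initial point and parameters are $O(1+\tau)$. This bound is uniform in a tube around the orbit. The reversible differences above thus produce errors $O(h^2(1+\tau))$ and $O(h^3(1+\tau))$, respectively.

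It remains to include $\nu$. In the slow variables it is a forcing $\mathbf n$ with $|\mathbf n|\le Ch^{-2}|\nu|$, and

$$\mathbf y(\tau)-\mathcal F^\tau(\mathbf y(0))=\int_0^\tau D\mathcal F^{\tau-\tau'}(\mathbf y(\tau'))\,\mathbf n(\tau')\,d\tau'.$$

The initial mismatch $\tilde\theta(0)-\theta_0=O(\varepsilon^2)$ is $O(h^3)$ in $\mathbf y$. By Eq. (28), these two effects together contribute at most

$$C(1+ht)\left[h^3+h(1+t)\rho^2\right]\le C\mathcal D(t),\qquad\mathcal D(t)=\varepsilon(1+\varepsilon t)^2e^{2\sigma\varepsilon t}.$$

While $\mathcal D$ is below a small constant we have $t\le T_\varepsilon$. By continuity, $\mathbf y$ then stays in the tube and $(p,\beta)$ stays in $\Omega$. Adding the bound of Result 1 proves the following.

**Result 2.** *Let $U$ be periodic and $\mathcal{PT}$ symmetric, let $p_0=\varepsilon^{1/2}\Pi_0$, and let the orbit of Eq. (31) be regular. Let $\theta^{(1)}$ solve the 4 CC equations and $\theta^{(2)}$ the corrected equations, both starting from $\theta_0$. There are $c_1,C>0$ such that, for small $\varepsilon$ and as long as $\mathcal D(t)\le c_1$, every admissible solution satisfies*

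$$\|\psi-S_{\theta^{(1)}}\|\le C\left[\mathcal D(t)+\varepsilon^{3/2}t\right],\qquad\|\psi-S_{\theta^{(2)}}\|\le C\,\mathcal D(t).$$

For nonexceptional $U$ with $\sigma=0$, the two errors are $O(\varepsilon+\varepsilon^{3/2}t)$ and $O(\varepsilon+\varepsilon^3t^2)$, up to times of order $\varepsilon^{-3/2}$. This covers a number of soliton oscillations of order $1/\varepsilon$, and includes the phase.

For $\sigma>0$ and any $\delta>0$, both errors tend to zero for $t\le(\frac12-\delta)T_\varepsilon$. By Result 1, both approximations fail for some admissible data at $T_\varepsilon$.

## V. Comparison of the two collective coordinate approaches with the exact dynamics

We now take the potentials of [4,5],

$$V=V_0\cos k_0x,\qquad W=W_0\sin l_0x,\qquad k_0,l_0>0.$$

### A. Trapped solitary waves

For $k_0=l_0=k$ we have $U_{\pm k}=(V_0\pm W_0)/2$. Thus $\sigma=0$ for $|W_0|<|V_0|$, and $\sigma=\frac12\sqrt{W_0^2-V_0^2}$ for $|W_0|>|V_0|$.

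To evaluate Eq. (29), we use $\int\beta\,\mathrm{sech}(\beta x)e^{-i\xi x}dx=\pi\,\mathrm{sech}(\pi\xi/2\beta)$ and define

$$J_n=\pi\int_{-\infty}^\infty\frac{d\xi}{(\beta^2+\xi^2)^n\left[\cosh(\pi\xi/\beta)+\cosh(\pi k/\beta)\right]},\qquad\alpha_2=\frac{W_0^2J_1+k^4V_0^2J_3}{4\beta}.$$

Then $U_2=-\alpha_2\cos2kq$, up to a term independent of $q$. With $K_0=\pi k/2\beta$, Eq. (30) becomes

$$\begin{aligned}
\dot p&=\varepsilon kV_0K_0\,\mathrm{csch}K_0\,\sin kq-2\varepsilon^2k\,\alpha_2\sin2kq,\\
\dot\beta&=2\varepsilon\beta W_0K_0\,\mathrm{csch}K_0\,\sin kq-\varepsilon^2k^4V_0W_0J_3\sin2kq.
\end{aligned}\tag{32}$$

The coefficient $\alpha_2$ is positive for every nonzero potential. Linearizing about $q=0$, we find that the correction raises the squared small oscillation frequency by $8\varepsilon^2k^2\alpha_2+O(\varepsilon^3)$. This is of the same order as the entire dependence on $W_0$ of the squared frequency obtained from Eq. (3).

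We can now show that the 4 CC error in Result 2 is attained. Let $V_0<0$ and $|W_0|<|V_0|$, and take $p_0=0$ and $0<kq_0\le\pi/2$. In the slow variables, replace the coefficient $h^2$ of the two correction terms by a parameter $\eta$. The period $\mathcal T(h,\eta)$ is smooth by Section IV B. With $\alpha_1=|V_0|K_0\,\mathrm{csch}K_0$ and all coefficients evaluated at $\beta_0$,

$$\mathcal T(0,\eta)=2\int_0^{q_0}\frac{dq}{\sqrt{(\cos kq-\cos kq_0)\left[\alpha_1+2\eta\alpha_2(\cos kq+\cos kq_0)\right]}}.$$

Hence $\partial_\eta\mathcal T(0,0)<0$, and $\mathcal T(h,0)-\mathcal T(h,h^2)$ is of exact order $h^2$.

Let $t_j$ be the successive times at which $q^{(1)}$ crosses zero moving to the left. They are of order $j/h$. The corresponding crossings of $q^{(2)}$ are displaced in $\tau$ by $j[\mathcal T(h,h^2)-\mathcal T(h,0)]+O(h^2)$. The crossings are transversal, so

$$|q^{(2)}(t_j)|\ge c'\varepsilon^{3/2}t_j$$

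whenever $j$ is large and $jh^2$ is small. Comparing the moduli of the two solitons gives a lower bound of the same order for $\|S_{\theta^{(2)}}-S_{\theta^{(1)}}\|$. By Result 2, $\psi$ is within $C(\varepsilon+\varepsilon^3t^2)$ of $S_{\theta^{(2)}}$. The triangle inequality gives our last result.

**Result 3.** *For these parameters there are $c_2,C_2>0$ such that, for small $\varepsilon$, every admissible solution satisfies*

$$\|\psi(t_j)-S_{\theta^{(1)}(t_j)}\|\ge c_2\,\varepsilon^{3/2}t_j\qquad\text{for}\quad C_2\varepsilon^{-1/2}\le t_j\le c_2\varepsilon^{-3/2}.$$

This includes the solution starting from an exact soliton. The 4 CC error therefore reaches order $\varepsilon^{1/2}$ at $t\sim1/\varepsilon$, where the corrected equations have error $O(\varepsilon)$. It reaches order one at $t\sim\varepsilon^{-3/2}$.

### B. Traveling solitons

For $k_0=l_0$ and $V_0\ne0$, every orbit of Eq. (31) other than the equilibria and the separatrix is regular. Result 2 thus also covers traveling solitons with velocity of order $\varepsilon^{1/2}$. Since $W$ is proportional to $V'$, Result 1 holds up to $T_\varepsilon$ for all velocities allowed by Eq. (4).

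The choice $W_0=V_0$, used in two of the examples of [5], is exceptional. Since any positive $\sigma$ is then allowed, the errors in Result 2 tend to zero up to every fixed multiple of $\varepsilon^{-1}\ln(1/\varepsilon)$.

### C. Different wave numbers

For $k_0\ne l_0$ the harmonic $l_0$ has $U_{l_0}U_{-l_0}=-W_0^2/4$, so

$$\sigma=|W_0|/2.$$

There is no threshold, and the rate does not depend on $V_0$. Result 1 also covers incommensurate wave numbers, such as the choice $l_0/k_0=\sqrt2$ of [5].

### D. Shifted potential

For $V=V_0\cos(kx+\Delta)$ and $W=W_0\sin kx$ we find

$$\sigma=\tfrac12\left|\mathrm{Im}\sqrt{V_0^2-W_0^2-2iV_0W_0\sin\Delta}\right|.$$

This is positive whenever $V_0W_0\sin\Delta\ne0$. Any such shift therefore limits the lifetime of the ansatz, over admissible data, to at most order $\varepsilon^{-1}\ln(1/\varepsilon)$.

## VI. Conclusions

We have obtained error estimates for the variational description of solitary waves in weak complex lattices. The growth of the radiation is governed by the Bragg rate $\sigma$. For the sinusoidal $\mathcal{PT}$-symmetric lattice, the 4 CC equations of [5] last for a time of order $\varepsilon^{-3/2}$ when $|W_0|<|V_0|$, and of order $\varepsilon^{-1}\ln(1/\varepsilon)$ when $|W_0|>|V_0|$. Neither order can be improved in general. The corrected equations (30) use the same four coordinates and have error $O(\varepsilon)$ up to $t\sim1/\varepsilon$.

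The results are asymptotic in $\varepsilon$, and we have not computed the constants. They do not cover velocities outside Eq. (4), or the late blowup regime of [5] in which $\beta$ leaves every compact set. The lower bound in Result 1 uses a perturbed soliton, and an exact soliton may last longer. The optimal lifetime at exceptional potentials remains open, as does the factor of two between the guaranteed and the limiting times when $\sigma>0$.

## References

[1] C. M. Bender, Rep. Prog. Phys. **70**, 947 (2007).

[2] Z. H. Musslimani, K. G. Makris, R. El-Ganainy and D. N. Christodoulides, Phys. Rev. Lett. **100**, 030402 (2008); K. G. Makris et al., *ibid.* **100**, 103904 (2008).

[3] V. V. Konotop, J. Yang and D. A. Zezyulin, Rev. Mod. Phys. **88**, 035002 (2016).

[4] Y. Kominis, Opt. Commun. **334**, 265 (2015).

[5] F. G. Mertens, F. Cooper, E. Arévalo, A. Khare, A. Saxena and A. R. Bishop, Phys. Rev. E **94**, 032213 (2016).

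[6] F. Cooper et al., J. Phys. A **50**, 485205 (2017).

[7] F. G. Mertens, B. Sánchez-Rey and N. R. Quintero, arXiv:2511.05167.

[8] S. Chandramouli, R. Carretero-González, D. J. Frantzeskakis and P. G. Kevrekidis, arXiv:2610.36706.

[9] J. Fröhlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal, Commun. Math. Phys. **250**, 613 (2004); J. Holmer and M. Zworski, arXiv:0709.0478.

[10] W. K. Abou Salem, arXiv:0710.0660.

[11] J. Holmer and M. Zworski, J. Mod. Dyn. **1**, 689 (2007).

[12] D. Bambusi and A. Maspero, arXiv:1503.08608.

[13] S. Nixon, L. Ge and J. Yang, Phys. Rev. A **85**, 023822 (2012).

[14] V. I. Karpman and E. M. Maslov, Sov. Phys. JETP **46**, 281 (1977); D. J. Kaup and A. C. Newell, Proc. R. Soc. London A **361**, 413 (1978).

[15] D. J. Kaup, Phys. Rev. A **42**, 5689 (1990).

[16] H. Koch and D. Tataru, arXiv:2008.13352; R. Killip, M. Vişan and X. Zhang, Geom. Funct. Anal. **28**, 1062 (2018).

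[17] J. Shatah, Commun. Pure Appl. Math. **38**, 685 (1985).

[18] T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, 2003).

[19] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).

[20] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976).

[21] R. L. Devaney, Trans. Amer. Math. Soc. **218**, 89 (1976).
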